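\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Clustering on the real line]{Clustering of points on the real line
under a class of repulsive potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a 2024 preprint, since published, Edwin determined ground states of the
potentials $f_\alpha(x)=(1+|x|^\alpha)^{-1}$ on the real line for even
integers $\alpha\ge4$: there is a unique spacing $s_\alpha$ such that stacking
any fixed number of particles on each point of $s_\alpha\Z$ minimises the
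energy per particle at the resulting density. His proof combines many case
distinctions with interval arithmetic. We give a short proof that needs
neither. We write his auxiliary function as a series whose terms can be
checked one at a time, using only the inequality of arithmetic and geometric
means and the inequality $3\sin\theta\le\theta(2+\cos\theta)$. The same
argument covers every real $\alpha\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in the theory of crystallisation is to find the arrangements
of infinitely many interacting particles that have the least energy per
particle. On the real line it is posed as follows. A \emph{configuration} is a
family $C=(x_i)$ of real numbers, with repetitions allowed. Writing $N_r$ for
the number of indices $i$ with $|x_i|\le r$, we say that $C$ has
\emph{density} $\rho>0$ if $N_r/2r\to\rho$ as $r\to\infty$. For an even
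potential $f$, the \emph{lower $f$-energy} of $C$ is
\[
  E_f(C)=\liminf_{r\to\infty}\frac1{N_r}
  \sum_{\substack{|x_i|,|x_j|\le r\\ i\ne j}}f(x_i-x_j),
\]
and $C$ is a \emph{ground state} if no configuration of the same density has
smaller lower $f$-energy.

For many potentials, equal spacing is optimal at every density. This holds for
decreasing convex potentials and for completely monotonic functions of squared
distance, by work of Ventevogel and Nijboer \cite{V,VN}; Cohn and Kumar
\cite{CK} reproved the latter result using linear programming bounds.
Ventevogel and Nijboer also found that it fails for $(1+x^4)^{-1}$. Bounded
potentials whose Fourier transform changes sign are expected to produce
lattices of clusters instead, with a spacing that does not depend on the
density \cite{LMGK}. S\"ut\H{o} \cite{S} proved a result of this kind for a
class of potentials of finite range on the line, and Edwin \cite{E} proved one
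for
\[
  f_\alpha(x)=\frac1{1+|x|^\alpha}
\]
when $\alpha>2$ is an even integer. Our purpose is to give a simple proof of
Edwin's theorem \cite[Theorem 1.3]{E}, in the following more general form.

\begin{theorem}\label{thm:main}
Let $\alpha\ge4$ be a real number. There is exactly one $s_\alpha>0$ with the
following property: for every integer $m\ge1$, the configuration with $m$
particles at each point of $s_\alpha\Z$ is a ground state for $f_\alpha$ at
density $m/s_\alpha$.
\end{theorem}

Edwin expects clustering for all real $\alpha>2$. We make no claim about the
range $2<\alpha<4$.

We keep the framework of \cite{E}: the passage to measures, the linear
programming bound, and the choice of auxiliary function $\psi$. Almost all of
the work in \cite{E} goes into two inequalities, namely that $\widehat\psi\ge0$
and that $\psi$ lies below the rescaled potential $F$. They are proved there by
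estimating $s_\alpha$, dividing the ranges of the variables into pieces, and
treating several of the pieces by computer. The new idea here is to use the
equation satisfied by $s_\alpha$ to build decompositions
\[
  1=\sum_{n\ge1}\chi_n,\qquad \psi=\sum_{n\ge1}\psi_n
\]
for which $\widehat{\psi_n}\ge0$ and $\psi_n\le F\chi_n$ hold \emph{for each
$n$ separately}. Both follow from short identities, and the only estimate they
require is $s_\alpha^\alpha>\alpha-1$. No result of \cite{E} is assumed.

Section~\ref{sec:energy} restates the problem for measures, and
Section~\ref{sec:structure} reduces it to the existence of $\psi$. We choose
the spacing in Section~\ref{sec:spacing}, construct $\psi$ in
Section~\ref{sec:aux}, and prove the two inequalities in
Sections~\ref{sec:fourier} and~\ref{sec:minorant}.

From now on $\alpha\ge4$ is fixed and $f=f_\alpha$. Our convention for the
Fourier transform is $\widehat g(\xi)=\int_\R g(x)e^{-2\pi ix\xi}\dd x$.

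\section{Discrete and continuous energy}\label{sec:energy}

As in \cite{E}, let $\cU$ be the set of non-negative Borel measures $\mu$ on
$\R$ with $\mu([-r,r])/2r\to1$ as $r\to\infty$. For $\mu\in\cU$ and an even
continuous function $g$, put
\[
  \cE_g(\mu)=\liminf_{r\to\infty}\frac1{\mu([-r,r])}
  \iint_{[-r,r]^2}g(x-y)\dd\mu(x)\dd\mu(y).
\]
A configuration $C$ of density $\rho$ gives a measure
$\omega(C)=\rho^{-1}\sum_i\delta_{x_i}$ in $\cU$. Since $f(0)=1$, separating
the terms with $i=j$ gives
\begin{equation}\label{eq:discrete}
  E_f(C)+1=\rho\,\cE_f(\omega(C)).
\end{equation}
If $[-r,r]$ contains $N$ points of $t\Z$, the quotient defining
$\cE_g(\omega(t\Z))$ equals $t\sum_{|k|<N}(1-|k|/N)g(tk)$. By monotone
convergence,
\begin{equation}\label{eq:lattice}
  \cE_g(\omega(t\Z))=t\sum_{k\in\Z}g(tk)\qquad\text{whenever }g\ge0.
\end{equation}
We write $L(t)=t\sum_{k\in\Z}f(tk)$ for this quantity when $g=f$. We will
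prove the following statement, which for even $\alpha$ is
\cite[Theorem 2.3]{E}.

\begin{theorem}\label{thm:measure}
There is an $s>0$ such that $\cE_f(\mu)\ge L(s)$ for all $\mu\in\cU$, and
$L(t)>L(s)$ for all positive $t\ne s$. Thus $\omega(t\Z)$ minimises $\cE_f$ on
$\cU$ if and only if $t=s$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:measure}]
Let $C_{m,t}$ have $m$ particles at each point of $t\Z$. Its density is $m/t$
and $\omega(C_{m,t})=\omega(t\Z)$, so $E_f(C_{m,t})+1=(m/t)L(t)$. By
\eqref{eq:discrete} and Theorem~\ref{thm:measure}, $C_{m,s}$ is a ground state
for every $m$.

Now let $t\ne s$ and $\lambda=ms/t$. Form $C$ by placing
$\lfloor(k+1)\lambda\rfloor-\lfloor k\lambda\rfloor$ particles at $ks$ for each
$k\in\Z$. These numbers telescope, so $C$ has density $\lambda/s=m/t$. Each of
them is at most $\lambda+1$, so
\[
  E_f(C)+1\le(\lambda+1)\sum_{k\in\Z}f(sk)=\Big(\frac mt+\frac1s\Big)L(s).
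\]
For large $m$ this is less than $(m/t)L(t)$, and then $C_{m,t}$ is not a
ground state.
\end{proof}

\section{Structure of the proof}\label{sec:structure}

We start with the linear programming bound of Cohn and Kumar \cite{CK}, in the
form for measures stated in \cite{E}. For completeness we include its proof,
which is that of Cohn and de Courcy-Ireland \cite[Proposition 2.2]{CdCI}.

\begin{proposition}\label{prop:lp}
Let $h\colon\R\to\R$ be even, continuous and integrable, with $\widehat h$
non-negative and integrable. Then $\cE_h(\mu)\ge\widehat h(0)$ for all
$\mu\in\cU$.
\end{proposition}

\begin{proof}
Let $M=\mu([-r,r])$ and $R=r+\sqrt r$. Let $\nu$ be the restriction of $\mu$
to $[-r,r]$ minus Lebesgue measure on $[-R,R]$. Fourier inversion gives
$\iint h(x-y)\dd\nu(x)\dd\nu(y)=\int\widehat h\,|\widehat\nu|^2\ge0$. As
$r\to\infty$, we have $\int_{-R}^Rh(x-y)\dd y\to\widehat h(0)$ uniformly for
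$|x|\le r$, and
\[
  \frac1{2R}\iint_{[-R,R]^2}h(x-y)\dd x\dd y
  =\int_{-2R}^{2R}\Big(1-\frac{|z|}{2R}\Big)h(z)\dd z\to\widehat h(0).
\]
Expanding the integral against $\nu$ therefore gives
\[
  \iint_{[-r,r]^2}h(x-y)\dd\mu(x)\dd\mu(y)
  \ge2M\big(\widehat h(0)+o(1)\big)-2R\big(\widehat h(0)+o(1)\big).
\]
Divide by $M$ and use $2R/M\to1$.
\end{proof}

The remaining sections are devoted to the next proposition.

\begin{proposition}\label{prop:aux}
There are a number $s>0$ and an even, continuous, integrable function
$\psi\colon\R\to\R$ such that, with $F(x)=f(sx)$,
\begin{align}
  &\textstyle\sum_{k\in\Z}F(k)<2,\label{eq:A}\\
  &\textstyle\widehat\psi(0)=\sum_{k\in\Z}F(k),\label{eq:B}\\
  &\widehat\psi\ge0,\text{ and $\widehat\psi$ vanishes outside }[-1,1],
    \label{eq:C}\\
  &\psi\le F,\text{ with strict inequality on }\R\setminus\Z.\label{eq:D}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:measure} from
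Proposition~\ref{prop:aux}]
Put $h(x)=\psi(x/s)$ and $g=f-h$. Proposition~\ref{prop:lp} applies to $h$ by
\eqref{eq:C}, and $\widehat h(0)=L(s)$ by \eqref{eq:B}. Since $g\ge0$ by
\eqref{eq:D}, every $\mu\in\cU$ satisfies
\[
  \cE_f(\mu)\ge\cE_h(\mu)+\cE_g(\mu)\ge L(s)+\cE_g(\mu)\ge L(s).
\]
Taking $\mu=\omega(t\Z)$ and using \eqref{eq:lattice}, we get
$L(t)\ge L(s)+tg(t)$. By \eqref{eq:D}, this exceeds $L(s)$ unless $t\in s\Z$.
If $t\in\{2s,3s,\dots\}$, then $L(t)\ge t\ge2s>L(s)$ by \eqref{eq:A}.
\end{proof}

\section{Choosing \texorpdfstring{$s_\alpha$}{the spacing}}\label{sec:spacing}

Any minimiser of $L$ is a critical point. Since $xf'(x)=-\alpha f(x)(1-f(x))$,
we have $L'(t)=1-W(t)$, where
\[
  W(t)=2\sum_{n\ge1}f(tn)\big(\alpha-1-\alpha f(tn)\big).
\]
We only need to find a solution of $W(s)=1$ that is not too small. That it
minimises $L$ will be a consequence of the proof.

\begin{lemma}\label{lem:s}
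There is an $s>0$ for which the numbers $p_n=f(sn)$ and
$c_n=\alpha-1-\alpha p_n$ satisfy
\begin{equation}\label{eq:key}
  2\sum_{n\ge1}p_nc_n=1
  \qquad\text{and}\qquad
  c_n>\alpha-2\ge2\quad\text{for all }n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0=(\alpha-1)^{1/\alpha}$, so that $f(t_0)=1/\alpha$. For $t\ge t_0$ the
$n$th summand in $W(t)$ is positive and at most $\alpha(tn)^{-\alpha}$. Hence
$W$ is continuous on $[t_0,\infty)$ and tends to $0$ at infinity. Keeping only
the first summand gives $W(t_0)>2(\alpha-2)/\alpha\ge1$. So $W(s)=1$ for some
$s>t_0$, and then $p_n<1/\alpha$ for all $n\ge1$.
\end{proof}

Fix this $s$ and put $F(x)=f(sx)$. Then
$\sum_{k\in\Z}F(k)=1+2\sum_{n\ge1}p_n<3/2$ by \eqref{eq:key}, which proves
\eqref{eq:A}.

\section{Constructing the auxiliary function}\label{sec:aux}

For $k\in\Z$, let
\[
  S_k(x)=\frac{\sin\pi(x-k)}{\pi(x-k)},\qquad S_k(k)=1.
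\]
The Fourier transform of $S_k$, in the $L^2$ sense, is $e^{-2\pi ik\xi}$ on
$[-\frac12,\frac12]$ and $0$ elsewhere. Thus $\|S_k\|_2=\|S_k\|_\infty=1$. The
classical expansion $\pi^2/\sin^2\pi x=\sum_{k\in\Z}(x-k)^{-2}$ says that
$\sum_{k\in\Z}S_k^2=1$.

For $n\ge1$, define the even functions
\begin{align}
  \chi_n&=S_n^2+S_{-n}^2+2p_nc_nS_0^2,\label{eq:chi}\\
  \psi_n&=p_n\big(S_n^2+S_{-n}^2+2c_nS_0^2-2(c_n+1)S_nS_{-n}\big).
  \label{eq:psi}
\end{align}
The equation in \eqref{eq:key} shows that the $\chi_n$ form a partition of
unity:
\begin{equation}\label{eq:unity}
  \sum_{n\ge1}\chi_n=\sum_{k\in\Z}S_k^2=1.
\end{equation}
Both $\|\psi_n\|_\infty$ and, by the Cauchy--Schwarz inequality,
$\|\psi_n\|_1$ are at most $4p_n(c_n+1)\le4\alpha p_n$, which is summable. So
\[
  \psi=\sum_{n\ge1}\psi_n
\]
is even, continuous and integrable, and
$\widehat\psi=\sum_{n\ge1}\widehat{\psi_n}$.

\begin{remark}
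Since $nF'(n)=-p_n(c_n+1)$, regrouping the series gives
$\psi=\sum_{k\in\Z}\big(F(k)S_k^2+kF'(k)S_kS_{-k}\big)$. This is the function
of \cite[Section 5]{E}, obtained there from Vaaler's interpolation formula
\cite[Theorem 9]{Va}. In \eqref{eq:psi} we have shared out its central term
$S_0^2$ among the other terms, with the weights $2p_nc_n$.
\end{remark}

\section{The non-negativity of
\texorpdfstring{$\widehat\psi$}{the Fourier transform}}\label{sec:fourier}

We use the classical inequality of Cusa and Huygens (see \cite{CC}),
\begin{equation}\label{eq:cusa}
  \frac{3\sin\theta}{\theta}\le2+\cos\theta\qquad(\theta>0).
\end{equation}
It holds because $\theta-3\sin\theta/(2+\cos\theta)$ vanishes at $0$ and has
derivative $(1-\cos\theta)^2/(2+\cos\theta)^2$. This inequality also occurs in
\cite[Section 6]{E}, as does a termwise argument for the case $\alpha=4$,
$\frac12\le\xi\le1$.

\begin{lemma}\label{lem:fourier}
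For each $n\ge1$, the function $\widehat{\psi_n}$ is non-negative and vanishes
outside $(-1,1)$. Moreover, $\widehat{\psi_n}(0)=2p_n(1+c_n)$.
\end{lemma}

\begin{proof}
The transform of $S_jS_k$ is the convolution $\widehat{S_j}*\widehat{S_k}$. It
vanishes for $|\xi|\ge1$. For $|\xi|<1$, with $\tau=1-|\xi|$, it equals
\[
  e^{-\pi i(j+k)\xi}\int_{-\tau/2}^{\tau/2}e^{-2\pi i(j-k)\eta}\dd\eta.
\]
Put $\theta=2\pi n\tau>0$. The transforms of $S_0^2$, $S_n^2+S_{-n}^2$ and
$S_nS_{-n}$ at $\xi$ are then $\tau$, $2\tau\cos\theta$ and
$\tau\sin\theta/\theta$ respectively. Hence
\begin{align*}
  \widehat{\psi_n}(\xi)
  &=2p_n\tau\Big(\cos\theta+c_n-(c_n+1)\frac{\sin\theta}{\theta}\Big)\\
  &=2p_n\tau\bigg[\Big(2+\cos\theta-\frac{3\sin\theta}{\theta}\Big)
    +(c_n-2)\Big(1-\frac{\sin\theta}{\theta}\Big)\bigg],
\end{align*}
which is non-negative by \eqref{eq:cusa} and \eqref{eq:key}. At $\xi=0$ we
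have $\tau=1$ and $\theta=2\pi n$, which gives the stated value.
\end{proof}

Summing over $n$ proves \eqref{eq:C}. It also proves \eqref{eq:B}, because
$\widehat\psi(0)=2\sum_{n\ge1}p_n+1$ by \eqref{eq:key}.

\section{Proving
\texorpdfstring{$\psi\le F$}{the pointwise bound}}\label{sec:minorant}

\begin{lemma}\label{lem:minorant}
For each $n\ge1$ and $x\in\R\setminus\Z$, we have $\psi_n(x)<F(x)\chi_n(x)$.
\end{lemma}

\begin{proof}
We evaluate all functions at $x$, and write $p=p_n$, $q=1-p$, $c=c_n$, so that
$c+1=\alpha q$. By \eqref{eq:chi} and \eqref{eq:psi},
\begin{equation}\label{eq:diff}
  F\chi_n-\psi_n
  =(F-p)(S_n^2+S_{-n}^2)+2cp(F-1)S_0^2+2p(c+1)S_nS_{-n}.
\end{equation}
Put
\[
  \beta=\frac\alpha2\ge2,\qquad u=\frac{x^2}{n^2}\notin\{0,1\},\qquad
  \sigma=\frac{2\sin^2\pi x}{\pi^2n^2}>0.
\]
The definition of $S_k$ gives
\[
  S_n^2+S_{-n}^2=\frac{\sigma(u+1)}{(u-1)^2},\qquad
  2S_0^2=\frac\sigma u,\qquad
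  2S_nS_{-n}=\frac{\sigma}{u-1}.
\]
Since $(sn)^\alpha=q/p$, we have $p/F=p+qu^\beta=1+q(u^\beta-1)$, and so
\begin{gather*}
  F-p=qF\,(1-u^\beta),\qquad p(F-1)=-qFu^\beta,\\
  p(c+1)=\alpha qp=qF\,\big(2\beta+(c+1)(u^\beta-1)\big).
\end{gather*}
Substituting into \eqref{eq:diff} and collecting the multiples of $c$, we get
\begin{align*}
  \frac{F\chi_n-\psi_n}{\sigma qF}
  &=\frac{(1-u^\beta)(u+1)}{(u-1)^2}-cu^{\beta-1}
    +\frac{2\beta+(c+1)(u^\beta-1)}{u-1}\\
  &=c\,\frac{u^{\beta-1}-1}{u-1}-2\,\frac{u^\beta-1-\beta(u-1)}{(u-1)^2}\\
  &=(c-2\beta+2)\,\frac{u^{\beta-1}-1}{u-1}
    +2u\,\frac{(\beta-2)u^{\beta-1}+1-(\beta-1)u^{\beta-2}}{(u-1)^2}.
\end{align*}
In the last line, the first term is positive because $c>2\beta-2$ by
\eqref{eq:key}. The second is non-negative by the weighted inequality of
arithmetic and geometric means:
\[
  \frac{\beta-2}{\beta-1}\,u^{\beta-1}+\frac1{\beta-1}\ge u^{\beta-2}.
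  \qedhere
\]
\end{proof}

\begin{remark}
When $\alpha$ is an even integer, the quotient $(F\chi_n-\psi_n)/(\sigma qF)$
is the polynomial $\sum_{j=0}^{\beta-2}(2j+1-\alpha p_n)u^j$, whose
coefficients are positive since $\alpha p_n<1$.
\end{remark}

Summing Lemma~\ref{lem:minorant} over $n$ and using \eqref{eq:unity} gives
$\psi<F$ on $\R\setminus\Z$, and hence $\psi\le F$ on $\R$ by continuity. This
is \eqref{eq:D}. The proof of Proposition~\ref{prop:aux} is now complete, and
with it the proofs of Theorems~\ref{thm:measure} and~\ref{thm:main}.

\end{document}
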